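\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\co}{\operatorname{co}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Sharp stability of Brunn-Minkowski in noncommutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp stability theorem for sets of nearly minimal doubling in simply connected nilpotent Lie groups. If the group has dimension $n$ and $|A^2|\le 2^n(1+\delta)|A|$ with $\delta\le d_n$, then in exponential coordinates $|\co(A)\setminus A|\le C_n\delta|A|$, and commutators of elements of $A$ have size at most $C_n\sqrt\delta$ relative to $A$. Both exponents are optimal, and the constants do not depend on the group. We deduce a linear stability theorem for thick finite sets of doubling close to $2^k$ in an arbitrary group.
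\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a simply connected nilpotent Lie group of dimension $n$, with Haar measure $|\cdot|$. McCrudden \cite{Mc69} showed that nonempty compact sets $A,B\subset N$ satisfy the Brunn-Minkowski inequality
\begin{equation}\label{BM}
|AB|^{\frac1n}\ge |A|^{\frac1n}+|B|^{\frac1n}.
\end{equation}
Small balls show that the inequality is sharp, but already in the Heisenberg group equality is not attained by sets of positive measure \cite{Mc70}. A stability theorem therefore has two things to measure: how far the sets are from being convex, and how far their elements are from commuting.

We identify $N$ with its Lie algebra by the exponential map. For a compact set $A$ of positive measure with convex hull $K=\co(A)$, put
$$\delta(A)=\frac{|A^2|}{2^n|A|}-1,\qquad \eta(A)=\min\{\eta\ge0 : [K,K-K]\subset\eta(K-K)\},$$
where $[X,Y]=\{[x,y]:x\in X,y\in Y\}$. Since $[x,y]=[x,y-x]$, the bracket of any two elements of $A$ lies in $\eta(A)(K-K)$.

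\begin{thm}\label{lie}
For every $n\ge1$ there are constants $C_n,d_n>0$ with the following property. If $N$ is any simply connected nilpotent Lie group of dimension $n$, and $A\subset N$ is a compact set of positive measure with $\delta(A)\le d_n$, then
$$|\co(A)\setminus A|\le C_n\delta(A)|A|\qquad\text{and}\qquad \eta(A)\le C_n\sqrt{\delta(A)}.$$
\end{thm}

In $\R^n$, qualitative stability is due to Christ \cite{Christ}, and the first quantitative bounds to Figalli and Jerison \cite{FJ15,FJ17}. The abelian case of Theorem \ref{lie} was conjectured by Figalli and Jerison and proved by van Hintum, Spink and Tiba \cite{HST}, whose paper is our starting point. The same authors later treated thick subsets of $\mathbb Z^k$ \cite{HSTZ}, and Figalli, van Hintum and Tiba \cite{FHT} obtained the sharp exponents for two distinct subsets of $\R^n$.

Less is known without commutativity. Jing, Tran and Zhang \cite{JTZ} proved a Brunn-Minkowski inequality in all locally compact groups, and asked for a theory of near equality like that of Christ, Figalli and Jerison. An, Jing, Tran and Zhang \cite{AJTZ} studied doubling close to $2$, and Machado \cite{Mach} proved a stability theorem for small sets in compact simple Lie groups. For Young's convolution inequality on the Heisenberg group, stability was established by Christ \cite{ChristH} and quantified by O'Neill \cite{ON}. Theorem \ref{lie} answers the question of \cite{JTZ} for equal sets in simply connected nilpotent groups. We know of no earlier quantitative stability result for \eqref{BM} in any nonabelian $N$.

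\subsection{Main theorem for finite sets}
By the theorem of Breuillard, Green and Tao \cite{BGT}, nilpotent groups govern finite sets of small doubling in every group. Their theorem describes such a set up to a bounded factor. Near the minimal doubling, Theorem \ref{lie} lets us replace this factor by $1+O(\delta)$.

A \emph{model of dimension $k$} of a group $H$ is a homomorphism $\pi:H\to N$ with finite kernel whose image is a lattice in a simply connected nilpotent Lie group $N$ of dimension $k$. The sets $\pi^{-1}(K)$ with $K$ convex play the role of convex progressions. A finite subset of a group is \emph{$(k,m)$-thick} if it is not covered by $m$ left cosets of any finitely generated virtually nilpotent subgroup of Hirsch length less than $k$. In $\mathbb Z^k$ this means that it is not covered by $m$ parallel hyperplanes.

\begin{thm}\label{finite}
For every $k\ge1$ there are $C_k,d_k>0$, and for every $\epsilon>0$ there is $m=m_k(\epsilon)$, with the following property. Let $A$ be a finite $(k,m)$-thick subset of an arbitrary group, with $1\in A$ and
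$$|A^2|\le 2^k(1+\delta)|A|,\qquad 0\le\delta\le d_k.$$
Then $\langle A\rangle$ has a subgroup $H$ of index $r\le C_k$ with a model $\pi$ of dimension $k$ such that, for $K=\co(\pi(A\cap H))$,
$$|\pi^{-1}(K)\setminus A|\le C_k(\delta+\epsilon)|A\cap H|\qquad\text{and}\qquad\eta(K)\le C_k\sqrt{\delta+\epsilon}.$$
The number of elements of $A$ in each coset of $H$ in $\langle A\rangle$ differs from $|A|/r$ by at most $C_k(\delta+\epsilon)|A|$. If $\langle A\rangle$ is nilpotent, we can take $H=\langle A\rangle$.
\end{thm}

In $\mathbb Z^k$ this is the linear bound of \cite{HSTZ}, without the explicit constants given there.

\begin{exmp}
The exponent $\frac12$ in Theorem \ref{lie} is optimal in every nonabelian $N$. Let $A$ be a small Euclidean ball about the identity, and rescale the norm so that $A$ is the unit ball. Then $\eta=\eta(A)$ is small and positive. If $x,y\in A$ and $s=|x-y|$, half the product of $x$ and $y$ has norm at most $1-s^2/8+O(\eta s)\le1+O(\eta^2)$. Hence $\delta(A)=O(\eta^2)$.
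\end{exmp}

\begin{exmp}
The exponent $1$ is optimal in every $N$. In any linear coordinates take $A=[0,1]^n\cup\{(1+\lambda,0,\dots,0)\}$ with $\lambda$ small. The dilate $tA$ misses a volume $\frac\lambda n|tA|$ of its convex hull, while $\limsup_{t\to0}\delta(tA)\le2^{-n}\lambda$.
\end{exmp}

\begin{exmp}
One has to pass to a subgroup in Theorem \ref{finite}. The set $\{-L,\dots,L\}\times\{\pm1\}$ generates the infinite dihedral group, has doubling less than $2$, and is $(1,L)$-thick. But this group has no model.
\end{exmp}

\subsection{Outline}
Throughout, $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants depending only on the dimension and on parameters that have been fixed. In exponential coordinates Haar measure is Lebesgue measure, and the group law is $x*y=x+y+\frac12[x,y]+\cdots$. The omitted terms are multiples of $\ad_{x_1}\cdots\ad_{x_i}[x,y]$ with $i\ge1$ and $x_1,\dots,x_i\in\{x,y\}$. Define
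$$x\circ y=\tfrac12(x*y),\qquad D=A\circ A.$$
As $x\circ x=x$, we have $A\subset D$ and $|D\setminus A|=\delta(A)|A|$.

The point $x\circ y$ differs from the midpoint of $x$ and $y$ by about $\eta$, which can be as large as $\sqrt\delta$. The main difficulty is that we want an error of $\delta$, so this displacement cannot be neglected.

\subsubsection{Initial reduction} We symmetrize $A$ along a central line and induct on the dimension of the commutator subgroup. This gives $\eta\lesssim\sqrt\delta$, and shows that $A$ fills most of $K$. It remains to prove $|K\setminus A|\lesssim(\delta+\eta^2)|A|$.

\subsubsection{Cancelling the commutator} The points $x\circ y$ and $y\circ x$ are displaced in opposite directions, so $(x\circ y)\circ(y\circ x)$ is within $O(\eta^2)$ of the midpoint. We use this locally, at the scale of the Macbeath regions of $K$. Away from a set of volume $O(\delta+\eta^2)$, a point of $K$ can be missing from $D$ only if a nearby point with a much larger Macbeath region is also missing.

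\subsubsection{Putting it all together} We cover $K\setminus D$ by Macbeath regions. The previous step bounds their total volume $S$ by $\frac12S+O(\delta+\eta^2)$. This absorption is modelled on the last step of \cite{HST}, with Macbeath regions in place of small simplices.

\subsubsection{Finite sets} We pass to a limit twice. The first limit, with $\delta\to0$, produces the subgroup and its model. The second, with $\delta$ fixed, transfers the estimates of Theorem \ref{lie}.

\section{Initial Reduction}

In this section we deduce Theorem \ref{lie} from the following statement.

\begin{thm}\label{pert}
For every $n\ge2$ there is $\gamma_n>0$ such that if $A\subset N$ is compact of positive measure, $K=\co(A)$, $|K\setminus A|\le\gamma_n|K|$ and $\eta(A)\le\gamma_n$, then
$$|K\setminus A|\lesssim(\delta(A)+\eta(A)^2)|A|.$$
\end{thm}

We use the continuous form of Freiman's $3k-4$ theorem \cite[Theorem 1.1]{FJ15}: if $X\subset\R$ is compact and $|X+X|<3|X|$, then
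\begin{equation}\label{freiman}
|\co(X)\setminus X|\le|X+X|-2|X|.
\end{equation}

\begin{proof}[Proof that Theorem \ref{pert} implies Theorem \ref{lie}]
We fix $n$ and induct on the dimension of the commutator subalgebra. The abelian case is \eqref{freiman} for $n=1$ and the main theorem of \cite{HST} for $n\ge2$. So let $N$ be nonabelian, and let $\delta\ge\delta(A)$ be small and positive.

Choose a central line $Z$ in the commutator subalgebra, and a linear splitting $N=N/Z\oplus\R$ whose second summand is $Z$. In these coordinates
$$[(p,t),(q,t')]=([p,q],\beta(p,q)),\qquad (p,t)\circ(q,t')=\Big(p\circ q,\frac{t+t'}2+\omega(p,q)\Big).$$
Write $A_p,D_p\subset\R$ for the fibres of $A,D$ over $p$. As in the usual proofs of \eqref{BM}, we compare fibre lengths. Let
$$A^*=\{(p,t):A_p\ne\emptyset,\ |t|\le|A_p|/2\},$$
a compact subset of the direct product $N/Z\times\R$. If $A_p$ and $A_q$ are nonempty then $|D_{p\circ q}|\ge\frac12(|A_p|+|A_q|)$. Hence $\delta(A^*)\le\delta$, and the induction hypothesis applies to $A^*$.

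We have $\co(A^*)=\{(p,t):p\in\Pi,\ |t|\le F(p)/2\}$, where $\Pi$ is the projection of $K$ and $F$ is concave. Put $F=0$ outside $\Pi$. By John's theorem we can choose a Euclidean norm with $B(p_0,1)\subset\Pi\subset B(p_0,n)$, and we scale $Z$ so that $\max F=1$. Then $|A|\asymp1$ and $F(p)\gtrsim\operatorname{dist}(p,\partial\Pi)$ on $\Pi$. Setting $e(p)=F(p)-|A_p|+|D_p\setminus A_p|$, we have
\begin{equation}\label{IH}
\int e\lesssim\delta,\qquad \|\ad_p\|\lesssim\sqrt\delta\quad\text{on $N/Z$, for all }p\in\Pi.
\end{equation}

We are still free to change the splitting and to translate $A$ along $Z$. Let $\Lambda$ be the infimum, over these choices, of
$$1+\max_{(p,t)\in A}|t|+\max_{p\in\Pi,\,|u|\le1}|\beta(p,u)|,$$
and make a choice for which this quantity is at most $2\Lambda$. For $p,q\in\Pi$, the form of the group law gives
\begin{equation}\label{omega}
\omega(p,q)=\tfrac14\beta(p,q-p)+O(\Lambda\sqrt\delta\,|p-q|).
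\end{equation}
Let $f^+(p)=\max A_p$ and $f^-(p)=\min A_p$, with $f^\pm(p)=0$ if $A_p$ is empty.

\begin{claim}\label{top}
Let $0<\sigma\le1$. If $(p,t)\in A$ and $F(q)\ge\sigma$, then
$$\frac{t+f^+(q)}2+\omega(p,q)-f^+(p\circ q)\lesssim\sigma^{-1}\Lambda\big(e(q)+e(p\circ q)\big).$$
The negative of the corresponding expression for $f^-$ obeys the same bound.
\end{claim}
\begin{proof}
Call the left side $\Delta$. Since $\Delta\lesssim\Lambda$, we may assume that $e(q),e(p\circ q)<\sigma/4$. Then $|A_q|>3\sigma/4$. As $D_q\supset\frac12(A_q+A_q)$, \eqref{freiman} gives $|\co(A_q)\setminus A_q|\le2e(q)$. So the points $t'\in A_q$ with $t'>f^+(q)-2\Delta$ have measure at least $\min(2\Delta-2e(q),3\sigma/4)$. For each of them, $\frac12(t+t')+\omega(p,q)$ lies in $D_{p\circ q}\setminus A_{p\circ q}$. Therefore $e(p\circ q)\ge\min(\Delta-e(q),3\sigma/8)$, and so $\Delta\le e(q)+e(p\circ q)$. For $f^-$, reverse the orientation of $Z$.
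\end{proof}

\begin{claim}\label{bracket}
We have $|\beta(p,u)|\lesssim\Lambda\sqrt\delta$ for $p\in\Pi$ and $|u|\le1$.
\end{claim}
\begin{proof}
Put $s=\sqrt\delta$. For $z\in B(p_0,\frac14)$ let $p=z-su$, $q=z+su$ and $w(z)=p\circ q$. By \eqref{IH}, the map $w$ is within $O(\delta)$ of the identity in the $C^1$ norm. Claim \ref{top} with $t=f^+(p)$, together with \eqref{omega}, gives
$$\frac s2\beta(z,u)\le f^+(w(z))-\frac{f^+(z-su)+f^+(z+su)}2+O\Big(\Lambda\big(\delta+e(p)+e(q)+e(w(z))\big)\Big).$$
This also holds when $A_p$ is empty, for then $e(p)\gtrsim1$.

Integrate against a smooth radial probability density $\chi$ supported in $B(z_0,\frac18)$, where $z_0\in B(p_0,\frac18)$. After changing variables, the terms containing $f^+$ become the integral of $f^+$ against a function of size $O(\delta)$ and bounded support. Since $|f^+|\le2\Lambda$, we get $s\beta(z_0,u)\lesssim\Lambda\delta$. The same holds for $-u$. Finally, $\beta(z_0,u)$ is linear in $z_0$, so the bound extends from $B(p_0,\frac18)$ to $\Pi$.
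\end{proof}

\begin{claim}\label{qual}
As $\delta\to0$, uniformly in $N$ and $A$, we have $\Lambda=O(1)$ and $|K\setminus A|\to0$.
\end{claim}
\begin{proof}
Take any sequence of examples with $\delta_j\to0$. It suffices to verify the claim along a subsequence. Use the coordinates $(p-p_0,t/\Lambda_j)$, and pass to a subsequence along which $A_j\to A_\infty$ and $\Pi_j\to\Pi_\infty$ in the Hausdorff metric, and $f_j^\pm/\Lambda_j\to f^\pm_\infty$ weak-$*$ in $L^\infty$. The measure of the set of $p\in\Pi_j$ with empty fibre tends to $0$. So $A_\infty$ projects onto $\Pi_\infty$, and $f_\infty^+\le t^+$ almost everywhere, where $t^+(p)=\max\{t:(p,t)\in A_\infty\}$.

By \eqref{IH}, $p\circ q$ tends to $\frac12(p+q)$ in $C^1$. By \eqref{omega} and Claim \ref{bracket}, $\omega/\Lambda_j\to0$. Integrating Claim \ref{top} against test functions of $q$, we find that for every $p\in\Pi_\infty$,
\begin{equation}\label{limit}
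f^+_\infty\Big(\frac{p+q}2\Big)\ge\frac{t^+(p)+f^+_\infty(q)}2\qquad\text{for almost every }q\in\Pi_\infty.
\end{equation}
Thus $f_\infty^+$ is midpoint concave for almost all pairs, and mollification shows that it has a concave representative on $\inte\Pi_\infty$. For this representative \eqref{limit} holds at every interior $q$. Iterating $q\mapsto\frac12(p+q)$, we see that the closure of its hypograph contains $(p,t^+(p))$. Hence $f^+_\infty$ is the upper boundary of $\co(A_\infty)$, and likewise $f^-_\infty$ is the lower boundary.

By \eqref{freiman}, $f^+(p)-f^-(p)=|A_p|+O(e(p))$ whenever $e(p)<F(p)/4$. It follows that, with $|K_j|$ and $|A_j|$ measured in the original coordinates,
$$\lim|K_j|/\Lambda_j=|\co(A_\infty)|=\int(f_\infty^+-f_\infty^-)=\lim|A_j|/\Lambda_j.$$
If $\Lambda_j\to\infty$, then $\co(A_\infty)$ has volume zero, so it is the graph of an affine function $\ell$. Replacing $t$ by $t-\Lambda_j\ell(p-p_0)$ is an allowed change of coordinates. It makes $\max_{A_j}|t|=o(\Lambda_j)$, and by \eqref{IH} it changes $\beta(p,u)$ by $O(\Lambda_j\sqrt{\delta_j})$. With Claim \ref{bracket} this gives $\Lambda_j\le1+o(\Lambda_j)$, which is absurd. So $\Lambda_j$ is bounded along a subsequence, and there $|K_j|-|A_j|\to0$.
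\end{proof}

For small $\delta$ we now know that $K$ has diameter $O(1)$ and volume $\gtrsim1$, so $K-K$ is comparable to the unit ball. By \eqref{IH} and Claim \ref{bracket}, $\eta(A)\lesssim\sqrt\delta$. By Claim \ref{qual}, Theorem \ref{pert} applies and gives $|K\setminus A|\lesssim\delta|A|$. Letting $\delta$ decrease to $\delta(A)$ completes the induction.
\end{proof}

\section{Setup and technical lemmas}

Let $A$ be as in Theorem \ref{pert}, and write $\delta=\delta(A)$. It suffices to prove the theorem with $\eta(A)$ replaced by any positive $\eta\in[\eta(A),\gamma_n]$. By John's theorem we can choose a Euclidean norm, and move the origin to a point $o$, so that $B(0,1)\subset K\subset B(0,n)$. For $x,y$ in a bounded set we have $\|\ad_{o+x}\|\lesssim\eta$, and so
\begin{equation}\label{circ}
x\circ y=\frac{x+y}2+b(x,y)+O(\eta^2),\qquad b(x,y)=\tfrac14[o+x,o+y].
\end{equation}
The map $b$ is antisymmetric and affine in each variable, and both $b$ and its derivatives are $O(\eta)$. Given $w$ and $y$, the unique $x$ with $x\circ y=w$ is
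\begin{equation}\label{partner}
P(w,y)=2w-y-4b(w,y)+O(\eta^2).
\end{equation}
By the invariance of Haar measure, $y\mapsto P(w,y)$ preserves measure and $w\mapsto P(w,y)$ multiplies it by $2^n$. The derivative of the latter map is $2I+O(\eta)$. The same holds for the equation $y\circ x=w$, with the sign of $b$ reversed.

Let $\phi$ be the gauge of $K$, and let $h=1-\phi$ be the \emph{depth}. For $z\in\inte K$ put
$$M_z=(K-z)\cap(z-K),\qquad v(z)=|M_z|,$$
and let $\|\cdot\|_z$ be the norm with unit ball $M_z$. The set $z+M_z$ is the \emph{Macbeath region} of $z$ \cite{Macb}. The use of these regions to cover the boundary of a convex body goes back to \cite{ELR}. By convexity,
\begin{equation}\label{conv}
M_{\lambda y+(1-\lambda)x}\supset\lambda M_y\qquad(x\in K,\ y\in\inte K,\ 0<\lambda\le1).
\end{equation}
If $\|y-z\|_z\le\lambda$, then $z\pm(y-z)/\lambda\in K$. So \eqref{conv} gives
\begin{equation}\label{near}
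(1-\lambda)M_z\subset M_y\subset(1+\lambda)M_z\qquad(\|y-z\|_z\le\lambda<1).
\end{equation}
For $T\ge2$ let $U_T(z)=z+\big((1-\frac1T)(K-z)\cap TM_z\big)$. In the same way,
\begin{equation}\label{far}
T^{-1}M_z\subset M_y\subset(T+1)M_z\quad\text{and}\quad h(y)\le(T+1)h(z)\qquad(y\in U_T(z)).
\end{equation}

All rays will start at the origin. Let $g(x)$ be the length of $D\setminus(A\cup B(0,\frac12))$ on the ray through $x$. Where $\phi$ is differentiable, let
$$\osc_t(x)=\sup_{|u|\le t}\big(\phi(x+u)-\phi(x)-\nabla\phi(x)\cdot u\big).$$
We define the \emph{exceptional set} $X_T$ to consist of the points of $K$ where $\phi$ is not differentiable, together with those where
$$h(x)\le\min\Big(\tfrac12,\ T\big(g(x)+\osc_{T\eta}(x)+\eta^2\big)\Big).$$

\begin{lem}\label{exceptional}
For fixed $T$ we have $|X_T|\lesssim\delta+\eta^2$.
\end{lem}
\begin{proof}
We have $\osc_{\lambda t}(\lambda x)=\lambda\osc_t(x)$, so polar coordinates give
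$$|X_T|\lesssim\int_{\partial K}(g+\osc_{2T\eta}+\eta^2),\qquad\int_{\partial K}g\lesssim\delta.$$
It remains to show that $\int_{\partial K}\osc_t\lesssim t^2$, and we may assume $t\le1$. The supremum of a nonnegative convex function on a ball is at most a constant times its mean on the doubled ball. So $\osc_{2t}\lesssim\phi\star\chi-\phi$, where $\star$ is convolution and $\chi$ is the uniform probability density on $B(0,4t)$. If $\psi\ge0$ is a fixed smooth cutoff equal to $1$ on $B(0,2n)$, then
$$\int_{\partial K}\osc_t\lesssim\int_{2K\setminus K}\osc_{2t}\lesssim\int\psi\,(\phi\star\chi-\phi)=\int(\psi\star\chi-\psi)\,\phi\lesssim t^2.\qedhere$$
\end{proof}

The next lemma is the heart of the proof. Given $R\ge1$ and $z$, call a vector $u$ \emph{admissible} if $\|u\|_z=1$ and $z+2Ru\in K$.

\begin{lem}\label{local}
For every $R\ge1$ there is $T=T(n,R)$ with the following property. Suppose that $\eta\le1/T$, $0<h(z)\le1/T$, and
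\begin{enumerate}
\item[(i)] $|X_T\cap U_T(z)|\le v(z)/T$,
\item[(ii)] $z+Ru+\frac14M_z\subset D$ for every admissible $u$.
\end{enumerate}
Then $z\in D$.
\end{lem}

\begin{proof}
Suppose there is a sequence of counterexamples with $T\to\infty$. We suppress the index of the sequence, and write $h=h(z)$ and $v=v(z)$. Let $\nu$ be a subgradient of $\phi$ at $z$. Then $|\nu|\le1$, $\nu\cdot z=1-h$, and $\nu\cdot x\le1$ on $K$. Hence
$$B(0,h)\cup\{hz\}\subset M_z\subset\{u:|\nu\cdot u|\le h\}.$$
Choose a linear map $L$ with $B(0,1)\subset LM_z\subset B(0,\sqrt n)$, and introduce rescaled coordinates $\hat x=L(x-z)$. After passing to a subsequence, the sets $\hat K$, $\hat A$ and $LM_z$ converge, as closed sets, to $K_\infty$, $A_\infty$ and $M_\infty$. We may also assume that the images under $L$ of the admissible vectors converge to a set $V$, and that $L(hz)$ converges to a vector $\xi$. We have $\xi\ne0$ because $\|hz\|_z\ge1-h$. The old origin is now at $-L(hz)/h$, so the rays become parallel to $\xi$.

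We first show that, after rescaling, only the radial part of a commutator is visible.

\begin{claim}\label{radial}
Every vector of length $O(\eta^2)$ has $\|\cdot\|_z$-norm $o(1)$. Every vector $u$ of length $O(\eta)$ can be written as $\lambda z+u'$ with $\lambda=O(\eta)$ and $\|u'\|_z=o(1)$.
\end{claim}
\begin{proof}
By (i) there is $y\in(z+\frac12M_z)\setminus X_T$. Then
$$T(\osc_{T\eta}(y)+\eta^2)<h(y)\le3h.$$
So $\eta^2=o(h)$, which proves the first assertion. Also, every vector of length at most $T\eta$ orthogonal to $\nabla\phi(y)$ lies in $M_y\subset\frac32M_z$. Put $\lambda=\nabla\phi(y)\cdot u/\phi(y)=O(\eta)$. Then $u-\lambda y$ is orthogonal to $\nabla\phi(y)$ and has length $O(\eta)$, so $\|u-\lambda y\|_z=O(1/T)$. Finally, $\|\lambda y-\lambda z\|_z\le|\lambda|=o(1)$.
\end{proof}

Put $\theta(\hat x,\hat y)=\nu\cdot b(x,y)/(h(1-h))$. This function is antisymmetric and affine in each variable. By Claim \ref{radial}, locally uniformly in $\hat x$ and $\hat y$,
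\begin{equation}\label{twist}
Lb(x,y)=\theta(\hat x,\hat y)L(hz)+o(1).
\end{equation}

\begin{claim}\label{cheap}
Let $Q\subset\inte K_\infty$ be a closed ball. Suppose that $S\subset D\setminus(A\cup B(0,\frac12))$ meets each ray in length $O(h)$, and lies on rays whose rescalings meet $Q$. Then $|S|=o(v)$. In particular, $\hat D\setminus\hat A$ has measure $o(1)$ in every compact subset of $\inte K_\infty+\R\xi$.
\end{claim}
\begin{proof}
Take a slightly larger closed ball $Q'\subset\inte K_\infty$. Its preimage under the rescaling eventually lies in $U_{T_0}(z)$ for a fixed $T_0$, so the depth there is at most $(T_0+1)h$. Each of the rays in question crosses this preimage in length $\gtrsim h$, so their directions have measure $O(v/h)$.

On a ray with $g\ge(T_0+1)h/T$, the whole crossing lies in $X_T$. By (i), such directions have measure $o(v/h)$, and they contribute $o(v)$ to $|S|$. On the other rays $S$ has length at most $g=o(h)$, and they also contribute $o(v)$.

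The last assertion follows by covering the compact set with finitely many cylinders in the direction $\xi$. Indeed, $\nu\cdot x=1+O(h)$ when $\hat x$ is bounded, so the hypotheses on $S$ hold.
\end{proof}

Let $\Omega$ be the set of points having a neighbourhood $O$ with $|O\setminus\hat A|\to0$. It is an open subset of $A_\infty\cap\inte K_\infty$. For $u\in V$ we have $Ru+\frac12M_\infty\subset K_\infty$. So (ii) and Claim \ref{cheap} give
\begin{equation}\label{seed}
\inte(Ru+\tfrac14M_\infty)\subset\Omega\qquad(u\in V).
\end{equation}
The vector $-z/\|z\|_z$ is eventually admissible, since $\|z\|_z\to\infty$. Hence $\Omega$ contains a closed ball $Q_0$.

\begin{claim}\label{bounded}
The coefficients of $\theta$ are bounded.
\end{claim}
\begin{proof}
Otherwise, along a subsequence, $\theta$ divided by its norm tends to a nonzero antisymmetric function. There are then balls $Q_1,Q_2\subset Q_0$ with $\theta\to+\infty$ uniformly on $Q_1\times Q_2$. Choose $y\in A$ with $\hat y\in Q_2$, and let
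$$S=\{x\circ y:x\in A,\ \hat x\in Q_1\}.$$
Then $|S|\gtrsim v$. By \eqref{circ}, $\nu\cdot(w-z)/h\to+\infty$ for $w\in S$, so $S\subset D\setminus K$.

By Claim \ref{radial} we can write $x\circ y=\frac12(x+y)+\lambda z+u'$. The point $(x\circ y)/(1+\lambda)$ is on the same ray as $x\circ y$, and is within $o(1)$ of $\frac12(x+y)$ in $\|\cdot\|_z$. So $S$ lies on rays whose rescalings meet a slight enlargement of $Q_0$. As $w$ moves along such a ray inside $B(0,2n)$, the quantity $\nu\cdot P(w,y)$ increases at rate $\gtrsim1$, and for $w\in S$ it equals $1+O(h)$. Thus $S$ meets each ray in length $O(h)$, contradicting Claim \ref{cheap}.
\end{proof}

We may now assume that $\theta\to\theta_\infty$. Since $b(x+hz,y)-b(x,y)=O(\eta h)$, the function $\theta_\infty$ is unchanged when a multiple of $\xi$ is added to either argument.

\begin{claim}\label{mid}
If $x\in\Omega$ and $y\in A_\infty$, then $\frac12(x+y)\in\Omega$.
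\end{claim}
\begin{proof}
We first show that $w_\pm=\frac12(x+y)\pm\theta_\infty(x,y)\xi$ both lie in $\Omega$. Take points of $\hat A$ tending to $y$, and use them as the second argument of $P$. By \eqref{partner} and \eqref{twist}, the rescaled maps converge locally uniformly to
$$w\mapsto2w-y-4\theta_\infty(w,y)\xi,$$
which sends $w_+$ to $x$. They multiply measure by $2^n$, and $x\in\Omega$. So they send all but $o(1)$ of a small ball about $w_+$ into $\hat A$, which means that all but $o(1)$ of this ball lies in $\hat D$. Since $\frac12(x+y)\in\inte K_\infty$, Claim \ref{cheap} gives $w_+\in\Omega$. Multiplying in the opposite order gives $w_-\in\Omega$.

Now apply what we have just shown to the pair $w_+,w_-$. They differ by a multiple of $\xi$, so $\theta_\infty(w_+,w_-)=0$, and their midpoint $\frac12(x+y)$ lies in $\Omega$.
\end{proof}

It follows that $\Omega$ is convex and that its closure contains $A_\infty$. Let $\ell$ be a linear functional whose maximum on $M_\infty$ is $1$. Since $\co(A)\supset z+M_z$, there are $a\in A$ with $\ell(\hat a)\ge1-o(1)$. If $\|a-z\|_z\le2R$ infinitely often, then $\ell\ge1$ at some point of $A_\infty$. Otherwise $(a-z)/\|a-z\|_z$ is eventually admissible, so $\ell(u)\ge0$ for some $u\in V$. In either case, using \eqref{seed} in the second, $\sup_\Omega\ell\ge\frac14$.

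Therefore the closure of $\Omega$ contains $\frac14M_\infty$, and $0\in\Omega$. The rescalings of the measure preserving maps $y\mapsto P(z,y)$ converge to a continuous map fixing $0$. So eventually some $y\in A$ has $P(z,y)\in A$. Then $z\in D$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{pert}}

\begin{proof}[Proof of Theorem \ref{pert}]
We choose $R$ large in terms of $n$, then $T$ by Lemma \ref{local}, and then $\gamma_n$ small in terms of $T$.

If $h(z)>1/T$, then $B(z,1/T)\subset K$, and $y\mapsto P(z,y)$ maps $B(z,1/(2T))$ into this ball and preserves measure. As $|K\setminus A|\le\gamma_n|K|$, it follows that $z\in D$. So every point of $\inte K\setminus D$ violates (i) or (ii) of Lemma \ref{local}.

Call $z+\frac1{10}M_z$ the \emph{cell} of $z$. Let $\mathcal Z\subset\inte K\setminus D$ be a maximal set of points with pairwise disjoint cells, and put
$$S=\sum_{z\in\mathcal Z}v(z)\le10^n|K|.$$
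The cell of any $y\in\inte K\setminus D$ meets the cell of some $z'\in\mathcal Z$. By \eqref{near},
\begin{equation}\label{net}
y\in z'+M_{z'}\qquad\text{and}\qquad M_y\subset\tfrac{11}9M_{z'}.
\end{equation}
In particular $|K\setminus D|\le S$.

\begin{claim}
The points of $\mathcal Z$ violating (i) contribute $O(\delta+\eta^2)$ to $S$.
\end{claim}
\begin{proof}
If $y\in U_T(z)$, then by \eqref{far} the cell of $z$ lies in $y+2T^2M_y$ and has volume at least $(10T+10)^{-n}v(y)$. So the sets $U_T(z)$ with $z\in\mathcal Z$ have overlap bounded in terms of $n$ and $T$. Now sum the inequalities $v(z)<T|X_T\cap U_T(z)|$ and apply Lemma \ref{exceptional}.
\end{proof}

\begin{claim}
The points of $\mathcal Z$ violating (ii) contribute at most $S/2$.
\end{claim}
\begin{proof}
In this proof the implied constants depend only on $n$. Let $z$ violate (ii) with the vector $u$. Put $y_0=z+Ru$, and take $y\in(y_0+\frac14M_z)\setminus D$. The point $y_0$ is the midpoint of $z$ and $z+2Ru\in K$, so $M_{y_0}$ contains $\frac12M_z$ and $\pm Ru$. Hence $v(y_0)\gtrsim Rv(z)$. Also $y\in y_0+\frac12M_{y_0}$, so $y\in\inte K$ and $M_y\supset\frac12M_{y_0}$.

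Choose $z'\in\mathcal Z$ as in \eqref{net}, and call it the \emph{parent} of $z$. Then $M_{z'}\supset\frac25M_{y_0}$. It follows that $v(z')\gtrsim Rv(z)$, and that the cell of $z$ lies in the convex set $W=K\cap(z'+6M_{z'})$.

Every $x$ in the cell of $z$ has $v(x)\le2^nv(z)\lesssim v(z')/R$. On the other hand, \eqref{conv} gives $v(x)\ge\lambda^nv(z')$ for $x\in\lambda z'+(1-\lambda)W$. So for some $\lambda\lesssim R^{-1/n}$, the cells of all points with parent $z'$ lie in $W\setminus(\lambda z'+(1-\lambda)W)$. This set has volume at most $n\lambda6^nv(z')$, and the cells are disjoint. Summing over $z'$ bounds the contribution by $O(R^{-1/n}S)$, which is at most $S/2$ for large $R$.
\end{proof}

Since $S$ is finite, the two claims give $S\lesssim\delta+\eta^2$. We conclude that
$$|K\setminus A|\le|K\setminus D|+|D\setminus A|\lesssim(\delta+\eta^2)|A|.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{finite}}

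\subsection{Limits of models}
Following \cite{Hr,BGT}, we fix a nonprincipal ultrafilter, take all limits along it, and regard a sequence of sets $X=(X_j)$ as a subset of the ultraproduct.

Consider models $\pi_j:H_j\to N_j$, with each $N_j$ linearly identified with $\R^d$. We call this sequence \emph{fine} if the brackets are uniformly bounded and every ball meets $\pi_j(H_j)$ for almost all $j$. The limit of the brackets then defines a nilpotent group $N$. The sequences $g=(g_j)$ with $\pi_j(g_j)$ bounded form a group $\cH$, and $g\mapsto\bar g=\lim\pi_j(g_j)$ is a homomorphism onto $N$. We call $X=(X_j)$ \emph{bounded} if $X\subset\cH$. In that case its image $\bar X$ is compact.

The lattices have fundamental domains of diameter $o(1)$. So there are $c_j>0$ such that $c_j$ times counting measure on $H_j$, pushed forward by $\pi_j$, converges weakly to Lebesgue measure. Put $\mu(X)=\lim c_j|X_j|$, and extend $\mu$ to the usual Loeb measure. For bounded $X$, the image in $N$ of the restriction of $\mu$ to $X$ has a density $\rho_X$, with values in $[0,1]$ and vanishing off $\bar X$.

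\begin{lem}\label{density}
Let $d\ge1$, and let $X,Y$ be nonempty and bounded.
\begin{enumerate}
\item[(a)] If $x\in\bar X$, and $y$ and $x*y$ are Lebesgue points of $\rho_Y$ and $\rho_{XY}$ respectively, then $\rho_{XY}(x*y)\ge\rho_Y(y)$. The mirror image of this statement also holds.
\item[(b)] $\mu(XY)\ge\max(\mu(X),\mu(Y))+(2^d-1)\min(\mu(X),\mu(Y))$.
\item[(c)] $\mu(X^2)\ge\|\rho_X\|_\infty|\bar X|+(2^d-1)\mu(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $gY\subset XY$ for $g\in X$. For (b), by symmetry assume $|\bar X|\ge|\bar Y|$. Let $0<t<\|\rho_Y\|_\infty$, and apply \eqref{BM} to $\bar X$ and compact sets of Lebesgue points exhausting $\{\rho_Y>t\}$. By (a),
$$|\{\rho_{XY}>t\}|\ge\big(|\bar X|^{1/d}+|\{\rho_Y>t\}|^{1/d}\big)^d\ge|\bar X|+(2^d-1)|\{\rho_Y>t\}|.$$
Integrating in $t$ with $X=Y$ gives (c). For all $t>0$, both $|\bar X|$ and $|\{\rho_{XY}>t\}|$ are at least $|\{\rho_X>t\}|$. So integration also gives $\mu(XY)\ge\mu(X)+(2^d-1)\mu(Y)$, which implies (b).
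\end{proof}

Suppose that $\cH$ lies in an ultraproduct of groups, and that a subset $A=(A_j)$ is covered by finitely many left translates, and by finitely many right translates, of a bounded set. Call the nonempty intersections of $A$ with left and right cosets of $\cH$ its left and right \emph{pieces}. Up to mirror symmetry, a piece of largest measure is a left piece $xX$. If there are $r$ right pieces $Y_iy_i$, then the sets $xXY_iy_i$ are disjoint. So Lemma \ref{density}(b) gives
\begin{equation}\label{cosets}
\mu(A^2)\ge\sum_{i=1}^r\mu(XY_i)\ge r\mu(X)+(2^d-1)\mu(A)\ge2^d\mu(A).
\end{equation}

A \emph{$\kappa$-approximate group} is a finite symmetric set $B\ni1$ such that $B^2$ is covered by $\kappa$ left translates of $B$. We use Ruzsa's covering lemma and the following results. In (F1) and (F2) the constants depend only on $\kappa$.
\begin{enumerate}
\item[(F1)] (Tao \cite[Theorems 3.9 and 4.6]{Tao}) If $|A^2|\le\kappa|A|$, then $A$ is covered by $O(1)$ left translates, and by $O(1)$ right translates, of an $O(1)$-approximate group of size $O(|A|)$. If $B\ni1$ is symmetric and $|B^3|\le\kappa|B|$, then $B^2$ is an $O(1)$-approximate group.
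\item[(F2)] (Breuillard, Green and Tao \cite[Section 2]{BGT}) If $B$ is a $\kappa$-approximate group, then $B^4$ contains a set $P$ of size $\gtrsim|B|$ of the following form. There is a subgroup $G'$ with a finite normal subgroup $T$, such that $G'/T$ is nilpotent of step $s=O(1)$ and is generated by $u_1,\dots,u_l$ with $l=O(1)$. The set $P$ is the preimage of the set of words in which $u_i^{\pm1}$ occurs at most $L_i$ times, for some positive integers $L_i$.
\item[(F3)] (Tointon \cite[Proposition C.1]{To}) Let $c_1,c_2,\dots$ be the basic commutators in generators $u_1,\dots,u_l$ of a nilpotent group of step $s$. Let $L(c)$ be the product of the $L_i$ over the letters of $c$, with multiplicity. Then every product $c_1^{e_1}c_2^{e_2}\cdots$ with $|e_i|\le L(c_i)$ is a word in which each $u_i^{\pm1}$ occurs $O_{l,s}(L_i)$ times.
\end{enumerate}

The proof of the next lemma follows the method used by Tessera and Tointon \cite{TT} to make nilprogressions proper.

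\begin{lem}\label{model}
Let $B=(B_j)$ be a sequence of $\kappa$-approximate groups. There are fine models $\pi_j:H_j\to N_j$ and homomorphisms $\psi_j:H_j\to\langle B_j\rangle$ such that
\begin{enumerate}
\item[(a)] $B$ is covered by finitely many left translates of the image of a bounded set,
\item[(b)] the image of every bounded set lies in a finite power of $B$,
\item[(c)] $\psi$ is injective on $\cH$.
\end{enumerate}
\end{lem}
\begin{proof}
We first arrange (a) and (b). Take $P$ from (F2), so that $B$ is covered by finitely many left translates of $P^2$. Let $\Gamma$ be the free nilpotent group of rank $l$ and step $s$. Embed it in the free nilpotent Lie group by sending the $i$th generator to $L_i^{-1}$ times the $i$th generator of the Lie algebra. The words defining $P$ are then bounded. Conversely, a bounded element $c_1^{e_1}c_2^{e_2}\cdots$ of $\Gamma$ has $e_i=O(L(c_i))$. By (F3), its image in $G'/T$ lies in a finite power of $P/T$.

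Let $\Gamma'$ be the normal closure in $\Gamma$ of the generators with $L_i\to\infty$. The basic commutators involving these generators form a Mal'cev basis of $\Gamma'$, and each has $L(c)\to\infty$. So $\Gamma'$ is a lattice in an ideal, and becomes dense in it. The words defining $P^2$ meet only boundedly many cosets of $\Gamma'$. Let $H$ be the group of pairs in $\Gamma'\times G'$ with the same image in $G'/T$, and let $\pi,\psi$ be its two projections. Then (a) and (b) hold.

Among all fine models with homomorphisms satisfying (a) and (b), take one of least dimension. Dividing by $\ker\pi\cap\ker\psi$, we may assume that $\pi$ is injective on $\ker\psi$. Suppose that $z\ne1$ lies in $\cH\cap\ker\psi$. The group $H_j$ is generated by the preimage of the unit ball. So by taking at most $d$ commutators with bounded elements, we may assume that $z$ is central.

Then $H/\langle z\rangle\to N/\R\pi(z)$, with the quotient norm, is a fine model of smaller dimension. Its bounded sets lift to bounded sets, since we can multiply by powers of $z$. So it satisfies (a) and (b), a contradiction.
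\end{proof}

\subsection{Finding the subgroup}

\begin{prop}\label{rough}
For every $k\ge1$ there is a constant $C$ with the following property. Let $A\ni1$ be $(k,C)$-thick with $|A^2|\le2^k(1+C^{-1})|A|$. Then $\langle A\rangle$ has a subgroup $H$ of index at most $C$, equal to $\langle A\rangle$ if that group is nilpotent, with a model $\pi$ on $\R^k$ such that
\begin{enumerate}
\item[(a)] the bracket has norm at most $C$,
\item[(b)] $A$ meets every left and every right coset of $H$ in $\langle A\rangle$, and $\pi$ maps $H\cap(A^{-1}A\cup AA^{-1})$ into $B(0,C)$,
\item[(c)] the preimage of some unit ball is nonempty, and at least three quarters of it lies in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $A_j$ is a counterexample with $C=j$, and put $A=(A_j)$. Apply (F1) inside $\langle A_j\rangle$, and then Lemma \ref{model}. We identify $\cH$ with its image, so that $0<\mu(A)<\infty$ and $A$ has finitely many pieces. By thickness, $\psi_j(H_j)$ has Hirsch length at least $k$, so $d\ge k$. By \eqref{cosets}, $d\le k$. So $d=k$, and $\ker\psi_j$ is finite. It therefore lies in $\ker\pi_j$, and is trivial by Lemma \ref{model}(c). We regard $H_j$ as a subgroup of $\langle A_j\rangle$.

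Equality holds throughout \eqref{cosets}. Hence all right pieces have the largest measure $\alpha$, and by the mirror image of \eqref{cosets} so do all left pieces. We may therefore take $X=A_0:=A\cap\cH$ in \eqref{cosets}, which gives
\begin{equation}\label{equal}
\mu(A^2)=\mu(A_0A),\qquad\mu(A_0^2)=2^k\mu(A_0).
\end{equation}
If $Y$ is a right piece and $a\in A$, then $Ya\subset A^2$ has positive measure, so it meets $A_0A$. Thus right multiplication by $a$ permutes the $r$ right cosets in $\cH A$. It follows that $H_jA_j=\langle A_j\rangle$ for almost all $j$.

It also follows that $g^{r!}\in\cH$ for every finite word $g$ in $A\cup A^{-1}$. If such a $g$ lies in $(H_j)$, then $\pi(g)=\pi(g^{r!})/r!$ is bounded. So elements of $A$ in the same coset of $(H_j)$ are in the same coset of $\cH$. Hence $H_j$ has index $r$, and (a) and (b) hold with a fixed constant.

\begin{claim}\label{shape}
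The group $N$ is abelian, $\bar A_0$ is a convex body, and for some $\rho_0>0$ we have $\rho_{A_0}=\rho_01_{\bar A_0}$ and $\rho_{A_0^2}=\rho_01_{2\bar A_0}$.
\end{claim}
\begin{proof}
The formula for $\rho_{A_0}$ follows from \eqref{equal} and Lemma \ref{density}(c). Let $A'$ be the union of a finite subset of $\bar A_0$ and a compact set of Lebesgue points with $\rho_{A_0}=\rho_0$. By Lemma \ref{density}(a), $\rho_{A_0^2}\ge\rho_0$ almost everywhere on $A'*A'$, so $|A'*A'|\le2^k|\bar A_0|$. Let $A'$ tend to $\bar A_0$ in measure and in the Hausdorff metric. Theorem \ref{lie} shows that the bracket vanishes and that $\bar A_0$ is convex. Then $\rho_{A_0^2}\ge\rho_0$ on $2\bar A_0$, and \eqref{equal} leaves no room for more.
\end{proof}

\begin{claim}
We can choose the models so that $\rho_0=1$.
\end{claim}
\begin{proof}
Here sets are compared up to $\mu$-null sets. For $a\in A_0$, Claim \ref{shape} shows that $aA_0$ and $A_0a$ both equal the part of $A_0^2$ over $\bar a+\bar A_0$. In particular $aA_0=A_0a$. It follows that for every $g\in A_0A_0^{-1}$, the sets $gA_0=A_0g$ and $A_0$ agree over $\bar A_0\cap(\bar g+\bar A_0)$.

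Suppose $\bar A_0$ contains a ball of radius $10\lambda$, and let $\Sigma=\{g\in A_0A_0^{-1}:|\bar g|<\lambda\}$. If $g,g'\in\Sigma$, then $gg'A_0$ and $A_0$ agree over a ball in $\bar A_0$, so $gg'\in A_0A_0^{-1}$. Thus $gg'\in\Sigma$ whenever $|\bar g+\bar g'|<\lambda$.

Consequently $\Sigma_0=\{g\in\Sigma:\bar g=0\}$ is a group normalized by $\Sigma$, and $x\mapsto\{g\in\Sigma:\bar g=x\}$ is a local homomorphism from a ball in $\R^k$ to $\langle\Sigma\rangle/\Sigma_0$. Such a map extends to a homomorphism on $\R^k$, whose value at $x$ is the $i$th power of the value at $x/i$ for large $i$. Hence every $g\in\langle\Sigma\rangle$ with $\bar g=0$ lies in $\Sigma_0$, and so satisfies $gA_0=A_0$.

The set $B'=\{g\in A_0A_0^{-1}:|\pi(g)|\le\lambda/2\}$ is symmetric, bounded and of positive measure. By (F1) its square is a sequence of approximate groups with bounded parameter. By Ruzsa's covering lemma, finitely many translates of this square, on either side, cover $A$. Repeat the whole argument with this approximate group. We obtain new models, with $\cH'\subset\langle\Sigma\rangle$ by Lemma \ref{model}(b), and a new set $A_0'=A_0\cap\cH'$.

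Suppose that $g\in\cH'$ has trivial image in the new limit group. All its powers lie in a single bounded subset of $\cH'$, and hence of $\cH$. So $\bar g=0$ in the old limit group too, and $gA_0'=A_0'$. Now average $\mu(gA_0'\cap A_0')$ over the preimages of balls about $0$ whose radii tend to $0$ slowly. The average is $\int\rho_{A_0'}^2$, while each term equals $\int\rho_{A_0'}$. So $\rho_{A'_0}$ takes only the values $0$ and $1$.
\end{proof}

After multiplying the norm by a constant, (c) holds for almost all $j$. This is the desired contradiction, unless almost all $\langle A_j\rangle$ are nilpotent.

In that case $\pi_j$ extends to a model of $\langle A_j\rangle$ in the same group $N_j$, because subgroups of finite index have the same Mal'cev completion. Since $a^{r!}\in\cH$ for $a\in A$, the whole of $A$ is now bounded, and the proof of Claim \ref{shape} applies to $A$. By \eqref{equal}, $2\bar A\subset\bar A_0+\bar A$, so $\bar A=\bar A_0$. The new measure is $\mu/r$, and it gives $A$ the mass $\alpha=|\bar A_0|$. So $A$ has density $1$ on $\bar A$, and we can take $H_j=\langle A_j\rangle$.
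\end{proof}

\subsection{The linear estimate}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $d_k$ small, and assume as we may that $\epsilon\le d_k$. Let $A_j$ be $(k,j)$-thick sets satisfying the other hypotheses with parameters $\delta_j$, and put $\delta=\lim\delta_j+\epsilon$. It suffices to show that the conclusions hold for almost all $j$, with constants depending only on $k$. Take $H_j$ and $\pi_j$ from Proposition \ref{rough}.

\begin{claim}
These models are fine.
\end{claim}
\begin{proof}
Let $\Lambda_j$ be the additive group generated by $\pi_j(H_j)$. It is a lattice in $\R^k$, and there is a positive integer $c=c(k)$ with $c\Lambda_j\subset\pi_j(H_j)$ and $c[\Lambda_j,\Lambda_j]\subset\Lambda_j$ (see \cite[Chapter 6]{Segal}). Suppose that exactly $l$ of its successive minima tend to $0$. If $l=k$ we are done.

Otherwise there is $\lambda>0$ such that the vectors of $\Lambda_j$ shorter than $\lambda$ span a subspace $V_j$ of dimension $l<k$. This subspace has a basis of lattice vectors of length $o(1)$. Their brackets have length $o(1)$ and lie in $c^{-1}\Lambda_j$, so $V_j$ is a subalgebra. By (a) and (b) of Proposition \ref{rough}, $A_j$ is covered by boundedly many left translates of $\pi_j^{-1}(B(0,\lambda/2))$. This set lies in the subgroup $\pi_j^{-1}(V_j)$ of Hirsch length $l$, contradicting thickness.
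\end{proof}

By Proposition \ref{rough}, $0<\mu(A)<\infty$, and $A$ has exactly $r$ pieces on each side, where $r=O(1)$ is the index. By \eqref{cosets}, the largest piece has measure at most $(1+2^k\delta)\mu(A)/r$. So every piece has measure $(1+O(\delta))\mu(A)/r$, which is the assertion about cosets.

Let $A_0=A\cap\cH$, $\alpha=\mu(A_0)$ and $\rho=\rho_{A_0}$. The products of $A_0$ with the $r$ right pieces are disjoint subsets of $A^2$. By Lemma \ref{density}(b), each has measure at least $2^k(1-O(\delta))\alpha$. Therefore
$$\mu(A_0^2)\le2^k(1+O(\delta))\alpha.$$
Lemma \ref{density}(c) now gives $\int_{\bar A_0}(\|\rho\|_\infty-\rho)\lesssim\delta\alpha$, and $\|\rho\|_\infty\ge\frac34$ by Proposition \ref{rough}(c). So there is a compact set $E$ of Lebesgue points with $\rho>\frac12$ such that $|\bar A_0\setminus E|\lesssim\delta\alpha$. In particular $|E|\ge(1-O(\delta))\alpha$.

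If $\bar g=x*y$ with $x,y\in E$, then $A_0$ and $gA_0^{-1}$ both have density greater than $\frac12$ at $x$. So they intersect, and $g\in A_0^2$. Thus $\rho_{A_0^2}=1$ almost everywhere on $E*E$, and
$$2^k|E|\le|E*E|\le\mu(A_0^2).$$
All three quantities are therefore $2^k(1+O(\delta))\alpha$.

Let $A'$ be the union of $E$ and a finite subset of $\bar A_0$. By Lemma \ref{density}(a), $\rho_{A_0^2}>\frac12$ almost everywhere on $A'*A'$. Hence
$$|A'*A'|\le|E*E|+2\big(\mu(A_0^2)-|E*E|\big)\le2^k(1+O(\delta))|A'|.$$
Apply Theorem \ref{lie} to $A'$, and let the finite set become dense in $\bar A_0$. We obtain
$$|\co(\bar A_0)|\le(1+O(\delta))\alpha,\qquad\eta(\bar A_0)\lesssim\sqrt\delta.$$
Finally, the convex sets $K_j=\co(\pi_j(A_j\cap H_j))$ converge to $\co(\bar A_0)$. So $\lim c_j|\pi_j^{-1}(K_j)|=|\co(\bar A_0)|$ and $\lim\eta(K_j)=\eta(\bar A_0)$, which gives the remaining assertions.
\end{proof}

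\section{Limits of the method}

The exponents in Theorem \ref{lie} are optimal, but our constants come from compactness arguments and are not explicit. The proof is also restricted to equal sets, for two reasons. It uses the inclusion $A\subset D$, and in Claim \ref{mid} it cancels the commutator by multiplying two points in both orders.

\begin{quest}
Let $A,B\subset N$ be compact sets of equal positive measure with $|AB|\le2^n(1+\delta)|A|$ and $\delta$ small, translated on the left and on the right respectively so that both contain the identity. Is it true that
$$|\co(A)\setminus A|+|\co(B)\setminus B|\le C_n\delta|A|?$$
\end{quest}

For $N=\R^n$ this is proved in \cite{FHT}. The question also bears on Theorem \ref{finite}, which determines the size of $A$ in every coset of $H$, but its shape only in $H$ itself.

\end{document}
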